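\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\cf}[1]{\langle #1\rangle}
\newcommand{\val}{\mathrm{val}}
\newcommand{\op}[1]{\mathsf{#1}}

\title{Bisimilarity and Equivalence of Stack Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two basic equivalence problems are decidable for pushdown automata:
bisimilarity, and language equivalence in the deterministic case. We study
these problems for stack automata, which can also move a read-only head
inside their stack. We show that:
\emph{i)} bisimilarity is \emph{undecidable}, already for real-time checking
stack automata, which write their stack once and afterwards only read it;
\emph{ii)} this holds when the head changes direction at most once, which is
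optimal, and also for pushdown automata that may flip their stack once;
\emph{iii)} equivalence of deterministic real-time non-erasing stack automata
is \emph{Ackermann-hard}, whereas it is primitive recursive for deterministic
pushdown automata. Decidability of the deterministic problem remains open.
\end{abstract}

\section{Introduction}

\paragraph{Equivalence checking for pushdown automata}
S\'enizergues proved that language equivalence of deterministic pushdown
automata is decidable~\cite{Sen01}, and Stirling gave a primitive recursive
bound~\cite{Sti02}. For nondeterministic automata language equivalence is
undecidable, but bisimilarity is still decidable~\cite{Sen05}, in
Ackermannian time~\cite{JS19}. It is natural to ask how much the storage can
be enriched before these results fail.

Negative answers are known for higher-order pushdown automata, whose storage
is a nested stack of stacks. Broadbent and G\"oller showed that bisimilarity
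is undecidable at order two, without silent moves~\cite{BG12}. Recently, Xiao
and Sun showed that equality of the trees generated by deterministic automata
is undecidable at order four~\cite{XS26}.

\paragraph{Stack automata}
Several classical models are much closer to pushdown automata. A
\emph{one-way stack automaton}~\cite{GGH67} has a single stack, which it may
inspect with a two-way read-only head. It is
\emph{non-erasing}~\cite{HU67} if it never pops, and
\emph{checking}~\cite{Gre69} if moreover it never pushes once its head has
entered the stack. A \emph{flip-pushdown automaton}~\cite{HK03} has no such
head, but may reverse its stack a bounded number of times. All these models
have a decidable emptiness problem. To our knowledge, decidability of
bisimilarity has not been determined for any of them, and no non-elementary
lower bound has been published for equivalence of deterministic stack
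automata.

\paragraph{Reading a word from both ends}
Our undecidability proof rests on a simple observation. Record the operations
on a counter as a word over $+$, $-$ and $0$, where $0$ claims that the
counter is empty. Such a word can be wrong in two ways. In
$0\,{+}\,{+}\,{-}\,0$, the last claim is false. This is witnessed by a factor
of balance $+1$ that \emph{ends} at a claim. In $0\,{-}\,{+}\,0$, the counter
becomes negative. This is witnessed by a factor of balance $-1$ that
\emph{starts} at a claim. The two kinds of witnesses are mirror images of
each other.

A pair of finite-state processes that read a word once can detect one kind of
witness. In the bisimulation game, Defender chooses where the factor begins.
The two processes then cross it at different speeds, and they reach the claim
at the same time exactly when the balance is the required one. A pushdown
automaton offers one reading direction. Access to the other one is enough to
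verify a complete run of a two-counter machine.

\paragraph{Contributions}
We prove the following results.
\begin{description}
\item[bisimilarity] Bisimilarity of real-time checking stack automata is
$\Pi^0_1$-complete (Theorem~\ref{thm:bisim}). This settles the problem for
checking, non-erasing and general stack automata.
\item[optimality] One downward sweep followed by one upward sweep suffices.
Without the upward sweep, the problem is decidable. The same holds for
flip-pushdown automata with one flip and with no flip
(Corollary~\ref{cor:flip}).
\item[deterministic automata] Equivalence of deterministic real-time
non-erasing stack automata is Ackermann-hard (Theorem~\ref{thm:det}). This is
only a lower bound: we do not decide the deterministic problem.
\end{description}

Expressing a disjunction in the bisimulation game is the technique known as
Defender's forcing~\cite{JS08}. Lemma~\ref{lem:or} is a form with several
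arguments of a standard gadget, see e.g.~\cite{CBW12}. The plan of
Section~\ref{sec:det} is to maintain a difference that vanishes for good at
the first illegal decrement. It is due to Benedikt, Duff, Sharad and
Worrell~\cite{BDSW17}, who used it for polynomial automata, and variants
appear in~\cite{BPS18,XS26}. In those papers the difference is a number,
which is multiplied at each test. Stack automata have no arithmetic, and we
replace multiplication by the sampling of one input bit.

\paragraph{Organisation of the paper}
Section~\ref{sec:def} introduces the models and the disjunction gadget.
Section~\ref{sec:bisim} deals with bisimilarity and Section~\ref{sec:det}
with deterministic automata. Section~\ref{sec:disc} discusses a variant and
the remaining questions.

\section{Stack automata}\label{sec:def}

\subsection{Definitions}

For a word $w$, we denote by $|w|$ its length, by $|w|_Z$ its number of
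occurrences of $Z$, by $w(i)$ its $i$th letter and by $w^R$ its mirror image.

General stack automata may pop and may perform silent moves. Our lower bounds
need neither feature, so we only define the restricted model.

\begin{definition}
A \emph{real-time non-erasing stack automaton} is a tuple
$(Q,\Sigma,\Gamma,\delta)$ of finite sets of states, input letters, stack
symbols and rules. Let ${\vdash}\notin\Gamma$ be a bottom marker. A rule is a
tuple $(q,Z,b,a,q',o)$ with $q,q'\in Q$, $Z\in\Gamma\cup\{\vdash\}$,
$b\in\{\op{top},\op{inner}\}$, $a\in\Sigma$ and
\[
o\in\{\op{stay},\op{down},\op{up}\}\cup\{\op{push}(Y)\mid Y\in\Gamma\}.
\]
We require $Z\neq{\vdash}$ if $o=\op{down}$, $b=\op{inner}$ if $o=\op{up}$,
and $b=\op{top}$ if $o$ is a push.
\end{definition}

A configuration consists of a state, a stack in ${\vdash}\Gamma^*$, and a
position of the head in this stack. The rule $(q,Z,b,a,q',o)$ applies in
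state $q$ if the head scans $Z$ and $b$ tells correctly whether it is on the
top cell. It yields a transition labelled $a$ that enters $q'$ and performs
$o$. After a push, the head is on the new top cell. We write $(q,\gamma)$ for
the configuration with state $q$, stack ${\vdash}\gamma$ and head on top.

\begin{definition}
Such an automaton is
\begin{itemize}
\item \emph{deterministic} if it has at most one rule for each $(q,Z,b,a)$;
\item \emph{checking} if no run performs a push after a $\op{down}$ move;
\item \emph{two-sweep} if it is checking and no run performs a $\op{down}$
move after an $\op{up}$ move.
\end{itemize}
Here runs start with the head on top. In our constructions these properties
are enforced by the finite control.
\end{definition}

Given a set of final states, $L(q)$ is the set of words that label a run from
$(q,\epsilon)$ to a final state. Two states $q,q'$ are \emph{equivalent} if
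$L(q)=L(q')$.

A \emph{real-time flip-pushdown automaton} is defined in the same way, except
that its head always stays on top. Its operations are $\op{stay}$,
$\op{push}$, $\op{pop}$ and $\op{flip}$. The last one turns ${\vdash}\gamma$
into ${\vdash}\gamma^R$.

\subsection{Bisimilarity and disjunction}

A relation $\mathcal R$ on configurations is a \emph{bisimulation} if,
whenever $s\mathrel{\mathcal R}t$, every transition $s\tr{a}s'$ is matched by
some $t\tr{a}t'$ with $s'\mathrel{\mathcal R}t'$, and symmetrically. The
largest bisimulation is an equivalence relation, called \emph{bisimilarity}
and denoted by $\sim$. Two configurations are bisimilar iff their transitions
can be matched with bisimilar targets. In particular, suppose that $s$ and
$t$ have at most one transition for each letter. Then $s\sim t$ iff they
enable the same letters and their corresponding successors are bisimilar.

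Let $(s^j_0,s^j_1)$, for $1\le j\le r$, be pairs of configurations. We say
that $(p_0,p_1)$ is a \emph{disjunction} of these pairs if there are
configurations $m_v$, for $v\in\{0,1\}^r$, such that the transitions leaving
$p_0$, $p_1$ and the $m_v$ are exactly
\[
p_\beta\tr{\op c}m_v\quad\text{if } v_1+\dots+v_r\equiv\beta \pmod 2,
\qquad\qquad
m_v\tr{j}s^j_{v_j}\quad\text{for } 1\le j\le r .
\]

\begin{lemma}\label{lem:or}
In this situation, $p_0\sim p_1$ iff $s^j_0\sim s^j_1$ for some $j$.
\end{lemma}

\begin{proof}
We have $m_v\sim m_{v'}$ iff $s^j_0\sim s^j_1$ for every $j$ such that
$v_j\ne v'_j$. If $s^j_0\sim s^j_1$, then flipping the $j$th bit is a
bijection between the successors of $p_0$ and those of $p_1$, and it
preserves bisimilarity classes. Hence $p_0\sim p_1$. Conversely, if
$p_0\sim p_1$, then $m_v\sim m_{v'}$ for two vectors of different parities.
They differ at some index $j$, and then $s^j_0\sim s^j_1$.
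\end{proof}

\section{Bisimilarity of checking stack automata}\label{sec:bisim}

\subsection{Histories and faults}

Let $\Delta=\{+_k,-_k,0_k\mid k=1,2\}$, and for $x\in\Delta^*$ let
$\val_k(x)=|x|_{+_k}-|x|_{-_k}$. A \emph{history} is a word of
$0_10_2\Delta^*$. It is \emph{valid} if, for $k=1,2$, every prefix $v$
satisfies $\val_k(v)\ge0$, and every prefix of the form $v0_k$ satisfies
$\val_k(v)=0$.

\begin{definition}
Let $\sigma\in\{+,-\}$, and let $\bar\sigma$ be the opposite sign. A
\emph{$\sigma$-fault on counter $k$} is a word $x0_k$ such that $0_k$ does
not occur in $x$ and $|x|_{\sigma_k}=|x|_{\bar\sigma_k}+1$. A word
\emph{has a $\sigma$-fault} if one of its factors is a $\sigma$-fault on some
counter.
\end{definition}

\begin{lemma}\label{lem:fault}
A history $w$ is invalid iff $w$ has a $+$-fault or $w^R$ has a $-$-fault.
\end{lemma}

\begin{proof}
Suppose that $w$ is valid. If it had a prefix $vx0_k$ with $\val_k(x)=1$, we
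would get $\val_k(v)=-1$. If it had a prefix $v0_kx$ with $\val_k(x)=-1$, we
would get $\val_k(v0_kx)=-1$. Both are impossible, so $w$ has no $+$-fault
and $w^R$ has no $-$-fault.

Suppose now that $w$ is invalid. Let $vZ$, with $Z\in\Delta$, be its shortest
prefix that violates one of the conditions, say for counter $k$. As $v$
begins with $0_10_2$, we can write $v=v'0_ky$ where $0_k$ does not occur in
$y$. By minimality $\val_k(v')=0$, so $\val_k(v)=\val_k(y)$. There are two
cases.
\begin{itemize}
\item $Z=-_k$ and $\val_k(y)=0$. Then $(yZ)^R0_k$ is a $-$-fault and a factor
of $w^R$.
\item $Z=0_k$ and $\val_k(y)=c\ge1$. The values of the prefixes of $y$ go
from $0$ to $c$ by steps of size at most one, so one of them equals $c-1$.
The remaining suffix $x$ of $y$ satisfies $\val_k(x)=1$, and $x0_k$ is a
$+$-fault and a factor of $w$.\qedhere
\end{itemize}
\end{proof}

\subsection{Detecting a fault in one pass}

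Fix a sign $\sigma$. We describe a finite-state device, called a
\emph{scanner}, that reads a stored word once. Its configurations are written
$q\cf{u}$, where $q$ is a state and $u\in\Delta^*$ is the part of the word
that has not been consumed. A transition depends only on $q$ and on the first
letter of $u$, or on the fact that $u$ is empty. It consumes at most this
letter. The state $\op{stop}$ has no transition.

\paragraph{Timers}
For $k\in\{1,2\}$ and $\beta\in\{0,1\}$, the scanner has states $T^k_\beta$
and $W^k_\beta$. The \emph{slow} letter of $T^k_0$ is $\sigma_k$, and the
slow letter of $T^k_1$ is $\bar\sigma_k$. The transitions are
\[
\begin{array}{ll}
T^k_\beta\cf{Zu}\tr{\op t}T^k_\beta\cf{u}
  &\text{if $Z\neq0_k$ and $Z$ is not slow,}\\[2pt]
T^k_\beta\cf{Zu}\tr{\op t}W^k_\beta\cf{Zu}\tr{\op t}T^k_\beta\cf{u}
  &\text{if $Z$ is slow,}\\[2pt]
T^k_1\cf{0_ku}\tr{\op t}T^k_0\cf{0_ku}\tr{\op e}\op{stop}\cf{0_ku},\\[2pt]
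T^k_0\cf{\epsilon}\tr{\op e}\op{stop}\cf{\epsilon}.
\end{array}
\]
The configuration $T^k_1\cf{\epsilon}$ has no transition.

\begin{lemma}\label{lem:timer}
We have $T^k_0\cf{u}\sim T^k_1\cf{u}$ iff some prefix of $u$ is a
$\sigma$-fault on counter $k$.
\end{lemma}

\begin{proof}
Each of the two configurations has a single maximal run, so they are
bisimilar iff these runs have the same label. If $0_k$ does not occur in $u$,
only the first run contains $\op e$. Otherwise write $u=x0_ku'$ where $0_k$
does not occur in $x$. The two labels are
\[
\op t^{\,|x|+|x|_{\sigma_k}}\,\op e
\qquad\text{and}\qquad
\op t^{\,|x|+|x|_{\bar\sigma_k}+1}\,\op e .
\]
They are equal iff $x0_k$ is a $\sigma$-fault on counter $k$.
\end{proof}

\paragraph{Search}
We add states $S^\sigma_0$ and $S^\sigma_1$. On the empty word, we let
$S^\sigma_0\cf{\epsilon}\tr{\op e}\op{stop}\cf{\epsilon}$, and
$S^\sigma_1\cf{\epsilon}$ has no transition. For $Z\in\Delta$, we let
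$(S^\sigma_0\cf{Zu},S^\sigma_1\cf{Zu})$ be a disjunction of the three pairs
\[
(T^1_0\cf{Zu},T^1_1\cf{Zu}),\qquad
(T^2_0\cf{Zu},T^2_1\cf{Zu}),\qquad
(S^\sigma_0\cf{u},S^\sigma_1\cf{u}).
\]
This takes eight more states, one for each vector of $\{0,1\}^3$. Among the
transitions of the disjunction, only those labelled $3$ consume $Z$.

\begin{lemma}\label{lem:search}
We have $S^\sigma_0\cf{u}\sim S^\sigma_1\cf{u}$ iff $u$ has a $\sigma$-fault.
\end{lemma}

\begin{proof}
We use induction on $|u|$. For $u=\epsilon$ both statements are false. A word
$Zu$ has a $\sigma$-fault iff one of its prefixes is a $\sigma$-fault or $u$
has a $\sigma$-fault. We conclude by Lemmas~\ref{lem:or} and~\ref{lem:timer}
and the induction hypothesis.
\end{proof}

\subsection{Undecidability}

We view a \emph{two-counter machine} $M$ as a finite graph with edges
labelled in $\Delta$, an initial location $\ell_0$, and a halting location
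$\ell_h$ without outgoing edges. Every other location has either one outgoing
edge, labelled $+_k$, or two outgoing edges, labelled $0_k$ and $-_k$. Let
$\gamma_n=0_10_2(+_1)^n$. The machine \emph{halts on $n$} if some path from
$\ell_0$ to $\ell_h$ has a label $v$ such that $\gamma_nv$ is valid. It is
$\Sigma^0_1$-complete to decide whether a given machine halts on $0$.
Moreover, there is a fixed machine for which the set of $n$ on which it halts
is $\Sigma^0_1$-complete~\cite{Min67}.

\begin{theorem}\label{thm:bisim}
Given a real-time two-sweep checking stack automaton and two states $q,q'$,
deciding whether $(q,\epsilon)\sim(q',\epsilon)$ is $\Pi^0_1$-complete.
Moreover, there is a fixed automaton of this kind for which bisimilarity of
two given configurations is $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
The transition system is computable and finitely branching. Hence $\sim$ is
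the intersection of its decidable approximations of finite depth, and the
problems are in $\Pi^0_1$. For hardness, we turn a machine $M$ into an
automaton with stack alphabet $\Delta\cup\{\dashv\}$.

\emph{Writing.} There is a state $\ell^\beta$ for each location $\ell$ and
each bit $\beta$. For each edge from $\ell$ to $\ell'$ labelled $Z$, the
state $\ell^\beta$ reads $Z$, pushes $Z$ and enters $\ell'^\beta$. The state
$\ell_h^\beta$ reads $\op h$, pushes $\dashv$ and enters a state $R_\beta$.

\emph{Reading.} The automaton contains two disjoint scanners. The scanner for
$\sigma=-$ consumes a letter by moving down, and interprets $\vdash$ as the
end of the word. The scanner for $\sigma=+$ consumes a letter by moving up,
and interprets $\dashv$ as the end of the word. The states $R_0,R_1$ start a
disjunction with $r=2$, whose $\op c$-transitions leave the head in place.
From the state associated with $v\in\{0,1\}^2$:
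\begin{itemize}
\item the letter $1$ moves the head down and leads to $S^-_{v_1}$;
\item the letter $2$ leaves the head in place and leads to a state $B_{v_2}$.
\end{itemize}
The state $B_\beta$ reads $\op b$ and moves down as long as it does not scan
$\vdash$. On $\vdash$, it reads $\op b$, moves up and enters $S^+_\beta$. The
resulting automaton is real-time, checking and two-sweep.

\emph{Correctness.} Let $w$ be a history, and consider the stack
${\vdash}w{\dashv}$. The letter $1$ leads to a configuration that behaves as
$S^-_{v_1}\cf{w^R}$. After the letter $2$, the only possible behaviour is to
read $\op b^{|w|+2}$ and then to continue as $S^+_{v_2}\cf{w}$. This delay
does not depend on the bit, so it preserves both bisimilarity and
non-bisimilarity. By Lemmas~\ref{lem:or}, \ref{lem:search}
and~\ref{lem:fault},
\begin{equation}\label{eq:root}
(R_0,w{\dashv})\sim(R_1,w{\dashv})
\quad\text{iff}\quad w\text{ is invalid.}
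\end{equation}
We claim that
\begin{equation}\label{eq:main}
(\ell_0^0,\gamma_n)\sim(\ell_0^1,\gamma_n)
\quad\text{iff}\quad M\text{ does not halt on }n.
\end{equation}

Assume that the two configurations are bisimilar, and let $v$ label a path
from $\ell_0$ to $\ell_h$. The writing phase is deterministic, so reading
$v\op h$ on both sides gives
$(R_0,\gamma_nv{\dashv})\sim(R_1,\gamma_nv{\dashv})$. By~\eqref{eq:root},
$\gamma_nv$ is invalid. Hence $M$ does not halt on $n$.

Conversely, assume that $M$ does not halt on $n$. Add to $\sim$ all the pairs
$((\ell^0,\gamma_nv),(\ell^1,\gamma_nv))$ such that $v$ labels a path from
$\ell_0$ to $\ell$. If $\ell\ne\ell_h$, the two sides of such a pair enable
the same letters, and each letter leads to another such pair. If
$\ell=\ell_h$, they enable only $\op h$, and their successors are bisimilar
by~\eqref{eq:root}. We have thus defined a bisimulation, which
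proves~\eqref{eq:main}.

For the first statement of the theorem, take $n=0$ and add two initial steps
that push $0_10_2$ and preserve the bit. For the second one, apply
\eqref{eq:main} to the fixed machine mentioned above.
\end{proof}

The upward sweep cannot be dropped. A checking automaton without $\op{up}$
moves never returns to a cell that it has left downwards. Replacing
$\op{down}$ by $\op{pop}$, and remembering in the state whether this has
happened, gives a bisimilar real-time pushdown automaton. For those,
bisimilarity is decidable~\cite{Sen05}.

In the proof above, the head goes down before its upward sweep only in order
to reach the other end of the word. A flip serves the same purpose.

\begin{corollary}\label{cor:flip}
Bisimilarity is $\Pi^0_1$-complete for real-time flip-pushdown automata, even
if every run flips at most once and never pushes after a pop or a flip.
\end{corollary}

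\begin{proof}
We modify the previous construction. The marker $\dashv$ is not pushed. Both
scanners consume a letter by popping it, and interpret $\vdash$ as the end of
the word. After the $\op c$-transition from $R_\beta$, the letter $1$ enters
$S^-_{v_1}$ without changing the stack, and the letter $2$ flips the stack
and enters $S^+_{v_2}$. From the stack ${\vdash}w$, the two scanners read
$w^R$ and $w$ respectively. The rest of the proof is unchanged.
\end{proof}

\section{Equivalence of deterministic stack automata}\label{sec:det}

Lemma~\ref{lem:or} relies on nondeterminism. We now show that deterministic
automata can express a disjunction as well, provided that their heads come
back to a common position after each test. The top of the stack is such a
position.

\subsection{Reset vector addition systems}

A \emph{reset vector addition system with states} $V$ is a finite graph whose
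edges are labelled by $+_k$, $-_k$ or $\op r_k$, for $1\le k\le d$. These
labels increment, decrement and reset the $k$th of $d$ counters. A path is
\emph{legal} if, starting with all counters equal to zero, it never
decrements a counter whose value is zero. We use the following result of
Schnoebelen~\cite{Sch10}; see~\cite{Sch16} for the complexity class. Given
$V$ and two locations $\ell_0,\ell_f$, it is Ackermann-hard to decide whether
there is a legal path from $\ell_0$ to $\ell_f$. In particular, this problem
is not primitive recursive.

\subsection{Testing a counter by sampling}

From $V$, we build a deterministic automaton $A_V$. Its input letters are the
edges of $V$ and the two bits $0,1$. Its stack symbols are the labels of $V$.
It has a \emph{main state} $\ell^\beta$ for each location $\ell$ and each bit
$\beta$, and its only final state is $\ell_f^1$. In a main state $\ell^\beta$
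the head is on top, and the enabled letters are the edges that leave $\ell$.

Let $f$ be an edge from $\ell$ to $\ell'$. If it is labelled $+_k$ or
$\op r_k$, then reading $f$ in $\ell^\beta$ pushes this label and leads to
$\ell'^\beta$. If it is labelled $-_k$, then reading $f$ leaves the head in
place and starts a \emph{round}, during which the automaton remembers $f$ and
$\beta$. Each step of a round reads one bit, and both bits are always
enabled. Let $Z_0=+_k$ and $Z_1=-_k$. The round has three phases.
\begin{enumerate}
\item \emph{Descent.} As long as the scanned symbol is neither $\op r_k$ nor
$\vdash$, move down. On a cell that holds $Z_\beta$, perform one $\op{stay}$
step before moving.
\item \emph{Sampling.} On $\op r_k$ or $\vdash$, perform one $\op{stay}$
step, and store the bit $\beta'$ read at this step.
\item \emph{Ascent.} On a cell that holds $Z_{1-\beta}$, first perform one
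$\op{stay}$ step. Then move up if the cell is not the top one. If it is the
top one, push $-_k$ and enter $\ell'^{\beta'}$.
\end{enumerate}
The values of the bits read in phases 1 and 3 are ignored. A constant number
of states per edge suffices, so $A_V$ is computable in polynomial time. It is
deterministic, real-time and non-erasing.

\begin{lemma}\label{lem:round}
Let $f$ be an edge from $\ell$ to $\ell'$ labelled $-_k$, and let $\gamma$ be
a stack content. Let $x$ be the longest suffix of $\gamma$ without $\op r_k$,
and let $n_0=|x|_{+_k}$ and $n_1=|x|_{-_k}$. The round started by reading $f$
in $(\ell^\beta,\gamma)$ reads exactly
\[
N=2|x|+n_0+n_1+2
\]
bits, a number that does not depend on $\beta$. On $z\in\{0,1\}^N$, it ends
in $(\ell'^{\beta'},\gamma{-_k})$, where $\beta'=z(|x|+n_\beta+1)$.
\end{lemma}

\begin{proof}
The descent consists of $|x|$ moves and $n_\beta$ additional steps. Sampling
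is the next step. The ascent consists of $|x|$ moves, $n_{1-\beta}$
additional steps, and the final push.
\end{proof}

If $\gamma$ labels a legal path, then $n_0-n_1$ is the value of counter $k$
at the end of this path. So the runs with bits $0$ and $1$ sample the same
position of the input iff the decrement is illegal.

\subsection{The lower bound}

\begin{theorem}\label{thm:det}
Equivalence of deterministic real-time non-erasing stack automata is
Ackermann-hard.
\end{theorem}

\begin{proof}
We show that $L(\ell_0^0)\neq L(\ell_0^1)$ in $A_V$ iff $V$ has a legal path
from $\ell_0$ to $\ell_f$.

Consider such a path. By induction on its prefixes, we construct an input
word that leads $(\ell_0^0,\epsilon)$ and $(\ell_0^1,\epsilon)$ to
$(\ell^\beta,\gamma)$ and $(\ell^{1-\beta},\gamma)$ for some $\beta$. Here
$\gamma$ is the label of the prefix and $\ell$ is its last location. For an
increment or a reset, we append the edge. For a decrement, legality gives
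$n_0\ne n_1$ in Lemma~\ref{lem:round}. We append the edge, followed by a word
$z\in\{0,1\}^N$ that has different bits at the positions $|x|+n_0+1$ and
$|x|+n_1+1$. At the end of the path, exactly one of the two runs is in
$\ell_f^1$. Hence the languages differ.

Conversely, let $u$ belong to exactly one of the two languages. The accepting
run splits $u$ into blocks, each of which is an edge followed by the bits of
its round, if any. These edges form a path $\pi$ from $\ell_0$ to $\ell_f$.
The enabled letters, the lengths of the rounds and the pushed symbols do not
depend on the stored bit. So, by induction on the blocks, the other run also
reads $u$ with the same decomposition, and after each block the two runs have
the same location and the same stack.

Suppose that $\pi$ is not legal, and consider its first illegal decrement. In
the corresponding round we have $n_0=n_1$. By Lemma~\ref{lem:round}, both
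runs sample the same position, so they end the round in the same
configuration. By determinism they agree from then on, which contradicts the
choice of $u$. Hence $\pi$ is legal.
\end{proof}

\begin{corollary}
There is no primitive recursive bound on the length of a shortest word that
distinguishes two inequivalent deterministic real-time non-erasing stack
automata. There is no primitive recursive reduction from their equivalence
problem to that of deterministic pushdown automata.
\end{corollary}

\begin{proof}
Either one would give a primitive recursive algorithm for the problem of
Theorem~\ref{thm:det}: by exhaustive search in the first case, and
by~\cite{Sti02} in the second.
\end{proof}

\section{Discussion}\label{sec:disc}

\paragraph{Probabilistic systems}
The only nondeterministic transitions in Section~\ref{sec:bisim} are those
labelled $\op c$. Replace them by the uniform distribution on the vectors of
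the required parity. Lemma~\ref{lem:or} then holds for probabilistic
bisimilarity, with the same proof. Indeed, flipping a bit maps one uniform
distribution to the other, and two distributions that give the same weight to
every class have equivalent elements in their supports. So the undecidability
statements of Theorem~\ref{thm:bisim} and Corollary~\ref{cor:flip} carry over
to probabilistic bisimilarity.

\paragraph{The deterministic problem}
It remains open whether equivalence of deterministic stack automata is
decidable, even in the non-erasing case. The two reductions show where the
difficulty lies. The rounds of Section~\ref{sec:det} detect negative
counters, because the factor to be tested ends at the current top of the
stack. To detect a false zero claim in the same way, one would have to try
all the possible starting points of a $+$-fault in turn. After each test, the
head would then have to return to a starting point that it cannot mark.
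Nondeterminism avoids this return, as each test is carried out on a separate
branch.

Finally, Theorem~\ref{thm:det} uses an unbounded alternation of pushing and
reading. We do not know the complexity of equivalence for deterministic
checking stack automata.

\end{document}
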